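# Slow ⁴He Quenches Leave Vortices Fuzzy Only at Short Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the proposal that thermal fluctuations prevent a slow pressure quench of ⁴He from producing well-defined vortices. We treat the full nonlinear Landau-Ginzburg equation on a lattice, with noise of any strength and a quench of any duration, which may end arbitrarily close to the transition. We prove that the vortex density at resolution $l$ is at most an $l$-independent multiple of the stored free energy, plus a thermal term exponentially small in $l$. The exponential form is optimal. Winding numbers are independent of resolution over a range that widens without limit as the quench is slowed. The stored free energy cannot stay below Vinen's $1/t$ law by more than logarithms. In the Gaussian approximation we find a scale-independent density explicitly, for every quench rate.

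PACS Numbers: 11.27.+d, 05.70.Fh, 67.40.Vs

---

Kibble [1] pointed out that a field driven through a symmetry-breaking transition cannot choose the same phase everywhere, so that strings are left behind. Zurek [2] turned this into a prediction for superfluid helium. If $\xi_0$ and $\tau_0$ are the microscopic length and time, a quench of duration $\tau_Q$ should leave a vortex density of order $\xi_0^{-2}(\tau_0/\tau_Q)^{1/2}$ in mean-field theory. Experiments on ³He agreed [3]. The improved Lancaster pressure quench of ⁴He, for which $\tau_Q/\tau_0\sim10^{10}$, showed no vortices [4].

The usual model is the time-dependent Landau-Ginzburg (TDLG) equation for a two-component field. In units $\xi_0=\tau_0=k_B=1$ it reads

$$
\dot\phi=\nabla^2\phi-\epsilon(t)\phi-\beta|\phi|^2\phi+\eta,\qquad
\langle\eta_a(x,t)\eta_b(y,t')\rangle=2T\delta_{ab}\delta(x-y)\delta(t-t'). \tag{1}
$$

A pressure quench lowers $\epsilon$ at fixed $T$, so the noise never weakens.

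Rivers [5], continuing work with Karra [6], replaced the interaction by a self-consistent mass. He counted the line zeroes of the resulting Gaussian field, smoothed over a length $l=O(\xi_0)$. He argued that the count is insensitive to $l$ only if $\tau_Q(1-T_G/T_c)\lesssim\pi^4$, where $T_G$ is the Ginzburg temperature. For slower quenches the density would remain of order $l^{-2}$, and the zeroes could not be regarded as vortices. Where vortices are defined, he found the decay $1/8\pi t$, which is Vinen's law [7] with coefficient $\chi_2=4\pi$.

Simulations have since indicated that long strings survive the Ginzburg regime [8], and have described the tangle and its thermal loops [9]. Scaling theory and the large-$N$ model describe coarsening during a slow ramp [10,11], and Vinen decay has been observed in a condensing Bose gas [12]. Theorems on defect formation are available without thermal noise [13,14]. We know of none that controls the scale dependence of the vortex density in (1) at fixed noise when the quench is arbitrarily slow.

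In this letter we prove such a result, Eqs. (9)–(12) below. It needs no small parameter and no restriction on the quench rate. The idea is to avoid following the field through the critical region. We show that a coarse-grained vortex costs a definite free energy, and then track how much free energy the quench leaves behind.

It is instructive to begin with the Gaussian approximation, where the answer is explicit. For this calculation only, we work in the continuum, measure $t$ from the transition, and let the ramp extend into the infinite past. With $\langle\phi_a(r)\phi_b(0)\rangle=\delta_{ab}G(r,t)$, the self-consistent mass is

$$
\epsilon_{\rm eff}(t)=-t/\tau_Q+\beta\,[G(0,t)-G_c(0)].
$$

Subtracting the critical equilibrium value $G_c(0)$ removes the ultraviolet divergence. The resolution $l$ is then free, whereas in [5] it also served as the regulator. If $g(t)=\exp(2\int^t\epsilon_{\rm eff})$, the smoothed field $e^{l^2\nabla^2}\phi$ has correlator

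$$
G_l(r,t)=\frac{2T}{g(t)}\int_{-\infty}^t ds\,g(s)\,\frac{e^{-r^2/8(t-s+l^2)}}{[8\pi(t-s+l^2)]^{3/2}} .
$$

By the Halperin-Liu-Mazenko formula [15], the number of its line zeroes crossing unit area is

$$
n_l=-\frac{G_l''(0,t)}{2\pi G_l(0,t)}=\frac{I_{5/2}}{8\pi I_{3/2}},\qquad
I_a=\int_{-\infty}^t\frac{g(s)\,ds}{(t-s+l^2)^a}. \tag{2}
$$

As is familiar from the large-$N$ model, whose slow-ramp limit is treated in [10,11], the self-consistency condition is linear in $g$:

$$
\tfrac12\dot g=-\frac{t}{\tau_Q}g+\frac{2\beta T}{(8\pi)^{3/2}}\int_0^\infty\frac{g(t-u)-g(t)}{u^{3/2}}\,du . \tag{3}
$$

For $\tilde g(p)=\int_{-\infty}^\infty e^{-pt}g\,dt$, with $p>0$, this becomes $\tilde g'/\tilde g=\tau_Q[p/2+\beta T\sqrt p/(4\sqrt2\pi)]$. Up to normalisation,

$$
\tilde g(p)=\exp\big(\tfrac14\tau_Qp^2+\hat\xi^3p^{3/2}\big),\qquad
\hat\xi^3=\frac{\beta T\tau_Q}{6\sqrt2\,\pi}. \tag{4}
$$

Thus $g$ is the probability density of the sum of independent Gaussian and $3/2$-stable variables. In particular it is smooth and positive.

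Take $t_*=\max(\sqrt{\tau_Q},\hat\xi^2)$ temporarily as the unit of time, and $\sqrt{t_*}$ as the unit of length. Both coefficients in (4) are then at most one, so $\int|s|g(s)\,ds$ is uniformly bounded. For $t>0$ we may invert (4) along the rays $\arg p=\pm2\pi/3$. The exponent $\zeta$ in (4) has negative real part there, so $|e^\zeta-1-\zeta|\le|\zeta|^2/2$. Integer powers of $p$ integrate to zero, and Hankel's formula gives

$$
g(t)=\kappa\,t^{-5/2}+O(t^{-4}),\qquad \kappa=\frac{3\hat\xi^3}{4\sqrt\pi},\qquad t\ge\tfrac12 . \tag{5}
$$

Let $1\le l^2\le t$. The range $s<t/2$ contributes $(t+l^2)^{-a}[1+O(1/t)]$ to $I_a$. In the remaining range $g(s)=\kappa t^{-5/2}+O((1+t-s)t^{-7/2})$. This adds $O(t^{-5/2})$ to $I_{3/2}$, and $\frac23\kappa t^{-5/2}l^{-3}+O(t^{-7/2})$ to $I_{5/2}$. Restoring units,

$$
n_l(t)=\frac1{8\pi(t+l^2)}\left[1+\frac{\hat\xi^3}{2\sqrt\pi\,l^3}+O\!\left(\frac{t_*}t\right)\right],\qquad t_*\le l^2\le t, \tag{6}
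$$

uniformly in the quench rate and the coupling.

For every quench rate there is therefore a plateau at $1/8\pi t$ once $t\gg t_*$. The criterion of [5] concerns whether it extends down to $\xi_0$. For a slow quench at $t=\tau_Q$, the plateau covers $\tau_Q^{1/3}\ll l\ll\tau_Q^{1/2}$, and at $l\sim\tau_Q^{2/5}$ the corrections are $O(\tau_Q^{-1/5})$. Slower quenches give a *better* defined density. For $\tau_Q=10^{10}$ and $\beta T=1$, each $l$-dependent correction in (6) is at most one per cent between $l=3\times10^3$ and $l=10^4$.

We now drop the Gaussian approximation. We put (1) on a periodic cubic lattice of unit spacing with $V=L^3$ sites, so that it is the Langevin equation for

$$
F=\tfrac12\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2+\sum_xU(\phi_x),\qquad
U(\phi)=\tfrac12\epsilon|\phi|^2+\tfrac14\beta|\phi|^4, \tag{7}
$$

with arbitrary $\beta,T>0$. For $t\le0$ the field is in equilibrium at $\epsilon_0>0$. Then $\epsilon=\epsilon_0-t/\tau_Q$ until it reaches $\epsilon_f$, at $t_f=(\epsilon_0-\epsilon_f)\tau_Q$, after which it is held fixed. Let $\mu_t$ be the distribution of the field, $\nu_t$ the Gibbs distribution at $\epsilon(t)$, and $\nu$ that at $\epsilon_f$.

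We make two assumptions, both about the final *equilibrium* state.

* It is superfluid: $m^2\equiv\liminf_{L\to\infty}\langle|V^{-1}\sum_x\phi_x|^2\rangle_\nu>0$. Such a phase exists [16].
* It is not at a first-order transition: the infinite-volume free energy density is differentiable in $\epsilon$ at $\epsilon_f$. By concavity this excludes at most countably many values.

We allow $m$ to be arbitrarily small, so the quench may end deep inside the Ginzburg regime.

The free energy stored per site, above its equilibrium value, is

$$
\Delta(t)=\frac TV\,H(\mu_t|\nu_t),\qquad H(\mu|\nu)=\Big\langle\ln\frac{d\mu}{d\nu}\Big\rangle_\mu . \tag{8}
$$

To count vortices at resolution $l$, divide the lattice into cubic blocks of side $l$. Write $\Phi_B$ for the mean of $\phi$ over a set $B$. Interpolate the block means trilinearly between block centres to obtain a field $\phi_l$, and let $w_l$ be its winding number round a given circuit. We define $n_l$ as $l^{-2}$ times the probability of non-zero winding round a plaquette of block centres. This is the usual geodesic rule. The lengths $L,l,l'$ are powers of two. Positive constants $c,C$ may change from line to line, and depend only on $\beta,T,\epsilon_0,\epsilon_f$. They do not depend on $\tau_Q$, $t$, $L$ or the resolution.

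Our main result is as follows. *For $t\ge t_f$ and $C\le l\le l'\le L/8$,*

$$
e^{-Cl}-Cl\Delta\ \le\ n_l\ \le\ C\big(\Delta+e^{-cl}\big). \tag{9}
$$

*For any fixed circuit of length $R\ge l'$, with an undefined winding counted as a disagreement,*

$$
{\rm Prob}\,(w_l\ne w_{l'})\le CR\big(l'\Delta+e^{-cl}\big). \tag{10}
$$

*For $t\ge\max(t_f,C)$ and $L\ge Ct$,*

$$
\Delta(t)\le C(\ln t)^{-1/3}, \tag{11}
$$

$$
\max_{t\le s\le t^2}s\,\Delta(s)\ge c\,(\ln t)^{-2}. \tag{12}
$$

Since $t_f\propto\tau_Q$, (11) shows that $\Delta$ is already small at the end of a sufficiently slow quench. As $\tau_Q\to\infty$, (9) confines the density at fixed $l$ between two exponentials in $l$. It follows neither the $l^{-2}$ of [5] nor the $l^{-3}$ of (6). Once $l$ exceeds $C\ln(1/\Delta)$ the density is at most $C\Delta$, so the mean vortex spacing is at least $c\Delta^{-1/2}$. By (10), circuits with length of order $\Delta^{-1/2}$ have the same winding at any two resolutions in the range

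$$
C\ln(1/\Delta)\le l\ll\Delta^{-1/2},
$$

with probability tending to one.

We turn to the proof. Equilibrium estimates will be carried over to $\mu_t$, for $t\ge t_f$, by the entropy inequality

$$
\langle X\rangle_{\mu_t}\le V\Delta/T+\ln\langle e^X\rangle_\nu . \tag{13}
$$

We first show that destroying local order throughout the sample costs a free energy proportional to its volume. Fix a length $l_0$. Let $\psi_x$ be the mean of $\phi$ over the cube of side $l_0$ with corner $x$, and put $Y=\sum_x|\psi_x|^2$. We claim that, for large $L$,

$$
\nu\big(Y\le\tfrac12m^2V\big)\le e^{-cV}, \tag{14}
$$

where $c$ may depend on $l_0$. The argument adapts to a fluctuating modulus the method used to classify equilibrium states of plane rotators [17,18].

We have $Y=\sum K_{xy}\phi_x\cdot\phi_y$, with $K\ge0$ of finite range and cubic symmetry. Also $0\le Y\le\sum|\phi_x|^2$. For small $h>0$ define $\nu_\pm\propto e^{\pm hY}\nu$, and let $o(1)$ denote a quantity that vanishes when $L\to\infty$ and then $h\to0$. It suffices to show that, for each fixed $x-y$,

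$$
\langle\phi_x\cdot\phi_y\rangle_+-\langle\phi_x\cdot\phi_y\rangle_-=o(1). \tag{15}
$$

Indeed, $\langle Y\rangle_+\ge\langle Y\rangle_\nu\ge(m^2-o(1))V$. So (15) gives $\langle Y\rangle_-\ge\frac34m^2V$ for some fixed $h$ and all large $L$. Convexity gives $\ln\langle e^{-hY}\rangle_\nu\le-h\langle Y\rangle_-$, and (14) follows from Markov's inequality.

Write $\phi_x=r_xe^{i\theta_x}$. Integration by parts gives

$$
\big\langle r_x^{2j}\,\phi_x\cdot\partial_{\phi_x}(F\mp ThY)\big\rangle_\pm=(2j+2)T\langle r_x^{2j}\rangle_\pm . \tag{16}
$$

With Hölder's inequality and translation invariance, this bounds every moment of $r_x$ uniformly in $L$ and small $h$. The conditional density of $\phi_x$ is bounded when the nearby fields are bounded. Hence $r_x$ is also uniformly unlikely to be close to zero.

Condition $\nu_+$ on moduli $r$, and $\nu_-$ on moduli $r'\le r$. Their phases $\theta,\theta'$ form two independent rotator models with couplings $J_{xy}\ge|J'_{xy}|$. For an integer vector $M$ set

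$$
q_M=\langle\cos M\!\cdot\!\theta\rangle,\qquad q'_M=\langle\cos M\!\cdot\!\theta'\rangle,\qquad d_M=q_M-q'_M .
$$

We write $q_{xy},q'_{xy},d_{xy}$ when $M\cdot\theta=\theta_x-\theta_y$. Following Ginibre [19], substitute $\theta=\alpha-\omega$ and $\theta'=\alpha+\omega$. With $\alpha_{xy}=\alpha_x-\alpha_y$, and likewise for $\omega$, the joint weight becomes

$$
\exp\sum\big[(J_{xy}+J'_{xy})\cos\alpha_{xy}\cos\omega_{xy}+(J_{xy}-J'_{xy})\sin\alpha_{xy}\sin\omega_{xy}\big].
$$

Expanding it shows that $(u,v)=2\langle u(\alpha)v(\omega)\rangle$ is a symmetric positive semidefinite form. Abbreviating the function $\sin(M\cdot\alpha)$ to $\sin M$, we find

$$
(\sin M,\sin M)=d_M,\qquad(\cos M,\cos M)=q_M+q'_M,
$$

$$
(\sin M,\sin(M+2N))=q_{M+N}q'_N-q'_{M+N}q_N=q_Nd_{M+N}-q_{M+N}d_N .
$$

Positivity and the Cauchy-Schwarz inequality therefore give

$$
|q'_M|\le q_M,\qquad q_Nd_{M+N}\le d_N+\sqrt{2d_M}. \tag{17}
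$$

Now consider the marginal densities of the moduli. Apart from a common single-site term, their logarithmic derivatives at site $x$ are

$$
\frac1{r_x}\sum_{y\ne x}J_{xy}q_{xy}+2hK_{xx}r_x
\quad\text{and}\quad
\frac1{r'_x}\sum_{y\ne x}J'_{xy}q'_{xy}-2hK_{xx}r'_x .
$$

By (17), the first is at least the second whenever $r\ge r'$ and $r_x=r'_x$. This is the differential form of the Holley-Preston condition [20]. It implies that the two moduli fields can be sampled jointly with $r\ge r'$ everywhere.

The logarithms of the partition functions of $\nu_\pm$ are convex in $\epsilon$, and lie between the unperturbed ones at $\epsilon-2Th$ and $\epsilon+2Th$. Differentiability at $\epsilon_f$ thus gives $\langle r_x^2\rangle_+-\langle r_x^2\rangle_-=o(1)$. Since $r\ge r'$ and all moments are bounded, every moment of $r_x-r'_x$ is $o(1)$.

Eq. (16) with $j=0$ expresses the nearest-neighbour correlation through $\langle r_x^2\rangle$ and $\langle r_x^4\rangle$, up to $O(h)$. This proves (15) for nearest neighbours. For general $x,y$, the left side of (15) is

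$$
\langle r_xr_yd_{xy}\rangle+\langle(r_xr_y-r'_xr'_y)q'_{xy}\rangle=\langle r_xr_yd_{xy}\rangle+o(1).
$$

Hence (15) is equivalent to $d_{xy}\to0$ in probability, which we now know for nearest neighbours. Take $N$ in (17) to be a nearest-neighbour bond. By the first inequality, $q_N$ is at least its value when all other couplings are removed, so it is bounded away from zero in probability. The second inequality then extends $d_{xy}\to0$ along a path, one bond at a time. This proves (15), and hence (14).

Next we find the cost of a vortex at resolution $l\ge l_0$. Let $Q$ be a cube of side $4l$, whose 64 blocks have means $\Phi_i$. Call it *smooth* if

$$
|\Phi_Q|^2>\frac{m^2}8+16\sum_i|\Phi_i-\Phi_Q|^2, \tag{18}
$$

and *rough* otherwise. In a smooth cube every $\Phi_i$ lies in the disc of radius $|\Phi_Q|/4$ about $\Phi_Q$, so no convex combination of them vanishes.

Tile the lattice with $\mathcal N=V/64l^3$ such cubes, and define the quadratic form

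$$
A=\sum_Q\Big[\sum_{x\in Q}|\psi_x-\Phi_Q|^2+16|Q|\sum_i|\Phi_i-\Phi_Q|^2\Big].
$$

If all the cubes are rough then $Y\le\frac14m^2V+2A$. In that case either $Y\le\frac12m^2V$ or $A\ge\frac18m^2V$.

The second possibility is controlled by Gaussian domination [16]. This states that $\langle e^{\sum f_x\cdot\phi_x}\rangle_\nu\le\langle e^{\sum f_x\cdot\phi_x}\rangle_0$ whenever $\sum f_x=0$. Here $\langle\cdot\rangle_0$ refers to the free massless field at temperature $T$, with its zero mode removed. Since $A$ is non-negative and vanishes on constants, averaging over Gaussian $f$ gives $\langle e^{\sigma A}\rangle_\nu\le\langle e^{\sigma A}\rangle_0$ for $\sigma>0$.

In three dimensions, the mean of the free field over a cube of side $s$ has variance at most an absolute constant times $T/s$. This follows by splitting the momentum sum at $1/s$. We can therefore fix $l_0$, once and for all, so that $\langle A\rangle_0\le m^2V/32$ for every $l\ge l_0$.

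The Poincaré inequality on cubes of side $5l$ gives $A\le Cl^2\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2$. In the free theory, $A$ is thus a sum of squares of independent standard normal variables with coefficients at most $CTl^2$. Taking $\sigma=1/(4CTl^2)$ yields $\langle e^{\sigma A}\rangle_0\le e^{2\sigma\langle A\rangle_0}$, whence $\nu(A\ge m^2V/8)\le e^{-\sigma m^2V/16}$. Together with (14),

$$
\nu(\text{all cubes rough})\le2e^{-cV/l^2}\le e^{-2\lambda\mathcal N},\qquad\lambda=c'l,
$$

for some $c'>0$ and all sufficiently large $l$.

The measure $\nu$ is reflection positive about planes between sites, and roughness is invariant under the reflections of a cube. The chessboard estimate [21] then bounds the probability that $j$ prescribed cubes are rough by $\nu(\text{all cubes rough})^{j/\mathcal N}\le e^{-2\lambda j}$. If $\mathcal N_r$ counts the rough cubes, expanding the product over cubes gives $\langle e^{\lambda\mathcal N_r}\rangle_\nu\le(1+e^{-\lambda})^{\mathcal N}$.

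Now put $X=\lambda\mathcal N_r$ in (13). Since $\mu_t$ is translation invariant, the probability $P_l$ that any given cube is rough after the quench obeys

$$
P_l\le C\big(l^2\Delta+e^{-cl}\big). \tag{19}
$$

Biskup and Kotecký [22] combined chessboard estimates with large deviations to control all translation-invariant equilibrium states. Eq. (19) carries that idea out of equilibrium, with the dependence on scale that we need.

A plaquette inside a smooth cube has no winding. Therefore $n_l\le P_l/l^2$, which is the upper bound in (9).

For (10), take a point $x$ of the circuit. The eight blocks of side $2l$ whose centres surround $x$ form a cube $Q$ of side $4l$. Both $\phi_l(x)$ and $\phi_{2l}(x)$ are convex combinations of its 64 block means. At most $CR/l$ cubes arise as $x$ goes round the circuit. If they are all smooth, the linear homotopy from $\phi_l$ to $\phi_{2l}$ has no zero on the circuit, and $w_l=w_{2l}$. Summing the failure probabilities $C(R/s)P_s$ over $s=l,2l,\dots,l'$ proves (10).

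For the lower bound in (9) we create a vortex by twisting the phase in opposite senses, a device due to Pfister [23]. From (1) and translation invariance,

$$
\tfrac12\frac d{dt}\langle r_x^2\rangle\le-\epsilon\langle r_x^2\rangle-\beta\langle r_x^2\rangle^2+2T .
$$

So $\langle r_x^2\rangle$ is uniformly bounded in $\mu_t$, and by the stationary version also in $\nu_t$. Let $\mathcal E$ be the event that $Q$ is smooth and $\sum_{x\in Q}r_x^2\le C_1l^3$. For large $C_1$, Markov's inequality and (19) give $\mu_t(\mathcal E)\ge\frac12-Cl^2\Delta$. Choose four central blocks $B_0,\dots,B_3$ of $Q$, in order round a plaquette. Let $\mathcal W$ be the event that this plaquette has non-zero winding.

Choose a phase $\vartheta$ that vanishes outside these blocks and equals $j\pi/2$ on $B_j$, except in a boundary layer of thickness $\delta l$. We may take $|\nabla\vartheta|\le C/\delta l$. On $\mathcal E$, the mean of $e^{\pm i\vartheta}\phi$ over $B_j$ differs from $e^{\pm ij\pi/2}\Phi_{B_j}$ by at most $2\sqrt{6\delta C_1}$. For a small fixed $\delta$ it thus lies within $|\Phi_Q|/2$ of $e^{\pm ij\pi/2}\Phi_Q$, and their phases differ by less than $\pi/6$. Both twists therefore map $\mathcal E$ into $\mathcal W$.

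The twists preserve Lebesgue measure, and on $\mathcal E$

$$
F(e^{i\vartheta}\phi)+F(e^{-i\vartheta}\phi)-2F(\phi)=2\sum_{\langle xy\rangle}[1-\cos(\vartheta_x-\vartheta_y)]\,\phi_x\cdot\phi_y\le Cl .
$$

Condition on the field outside the four blocks. Averaging the two twisted Boltzmann weights and using convexity of the exponential gives $\nu(\mathcal W|\cdot)\ge4a\,\nu(\mathcal E|\cdot)$, with $4a=e^{-Cl}$.

Since $\mathcal E$ and $\mathcal W$ are disjoint, $X_Q=a1_{\mathcal E}-1_{\mathcal W}$ satisfies

$$
\langle e^{X_Q}|\cdot\rangle_\nu\le1+2a\,\nu(\mathcal E|\cdot)-\tfrac12\nu(\mathcal W|\cdot)\le1 .
$$

The $X_Q$ of a tiling are independent once the field outside all the chosen blocks is fixed. Inserting their sum in (13) gives $\mu_t(\mathcal W)\ge a\mu_t(\mathcal E)-64l^3\Delta/T$. Dividing by $l^2$ completes the proof of (9).

So far we have used only the translation invariance of $\mu_t$ and a bound on its second moment. Eqs. (9) and (10) therefore hold for any dynamics with these properties. The relaxational form of (1) matters for the behaviour of $\Delta$, to which we now turn.

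The Fokker-Planck equation transports probability with velocity $v_x=-T\partial_{\phi_x}\ln(d\mu_t/d\nu_t)$. Differentiating (8) gives

$$
\dot\Delta=-D+\tfrac12\dot\epsilon\big(\langle r_x^2\rangle_{\mu_t}-\langle r_x^2\rangle_{\nu_t}\big)\le-D+C|\dot\epsilon|,\qquad D=\langle|v_x|^2\rangle_{\mu_t}. \tag{20}
$$

We need a quantitative version of Holley's free-energy argument [24] that remains valid at the critical point. We claim that, at all times and for each power of two $k$ with $8\le k\le L$,

$$
\Delta\le C/k+e^{Ck^3}D . \tag{21}
$$

Let $S$ be the set of sites with some coordinate divisible by $k$, so that $|S|\le3V/k$. A superscript $S$ will denote the marginal on $S$. The entropy $H(\mu_t|\nu_t)$ is the sum of $H(\mu_t^S|\nu_t^S)$ and the mean relative entropy conditional on the field in $S$.

Given that field, $\nu_t$ is a product over boxes of fewer than $k^3$ sites. The gradient energy is convex, and $U$ is a uniformly convex function plus a bounded one. The Bakry-Émery criterion and Holley-Stroock perturbation lemma [25] give each box a logarithmic Sobolev constant at most $e^{Ck^3}$, whatever the boundary field. Products have the same constant. The conditional term is therefore at most $e^{Ck^3}VD$.

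For the marginal term, let $\rho$ be the product probability measure with single-site weight $e^{-U/T}$. Then $\nu_t\propto e^{-\Gamma}\rho$, where $\Gamma\ge0$ is the gradient energy divided by $T$. Jensen's inequality gives

$$
H(\mu_t|\rho)\le H(\mu_t|\nu_t)+\langle\Gamma\rangle_\rho\le H(\mu_t|\nu_t)+CV .
$$

The $k$ diagonal translates of $S$ cover each site at most three times. Shearer's inequality, which follows from the chain rule and convexity of relative entropy, then gives $kH(\mu_t^S|\rho^S)\le3H(\mu_t|\rho)$.

Let $\Gamma_S$ be the part of $\Gamma$ on bonds touching $S$. Given the field off $S$, the conditional density of $\nu_t$ relative to $\rho^S$ is at least $e^{-\Gamma_S}$. Average over the field off $S$ and use Jensen's inequality and the second-moment bounds. The result is $H(\mu_t^S|\nu_t^S)\le H(\mu_t^S|\rho^S)+C|S|$. Altogether $\Delta\le(3\Delta+C)/k+e^{Ck^3}D$, which implies (21).

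With $\gamma=e^{-Ck^3}$ and $\Delta(0)=0$, Eqs. (20) and (21) give, for $t\ge t_f$,

$$
\Delta(t)\le\frac Ck+\frac C{t_f}\int_0^{t_f}e^{-\gamma(t-s)}ds\le\frac Ck+\frac C{\gamma t}.
$$

The last step holds because the integrand is increasing, so its mean over $[0,t_f]$ is at most its mean over $[0,t]$. Choosing the largest $k$ with $\gamma\ge t^{-1/2}$ proves (11).

It remains to limit how quickly the stored free energy can disappear. We use the strategy that Kohn and Otto [26] developed for deterministic coarsening, with (19) in place of their interpolation inequality. Let $\mathcal M(s)=\langle|\Phi_Q|^2\rangle_{\mu_s}^{1/2}$ for a cube of side $4l$. Then $d\mathcal M^2/ds=2\langle\Phi_Q\cdot v_Q\rangle$, where $v_Q$ is the mean of $v_x$ over $Q$. After the quench it follows that

$$
|\dot{\mathcal M}|\le\sqrt D=\sqrt{-\dot\Delta}. \tag{22}
$$

Causality makes $\mathcal M(t)$ small on scales much larger than $t$. To see this, let $u$ be the linear response to a unit impulse at site $z$ and time $s$. The Hessian of $U$ is at least $\epsilon$, so $\partial_t|u|\le\nabla^2|u|-\epsilon|u|$. Hence $|u_x(t)|\le e^{-\int_s^t\epsilon}\mathcal K_{t-s}(x,z)$, with $\mathcal K$ the lattice heat kernel.

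Because $\epsilon_0>0$, the initial equilibrium is generated by the noise at negative times. The Clark-Ocone formula [27] writes the zero-mean field as a stochastic integral of its conditionally averaged response. The Itô isometry then gives

$$
|\langle\phi_x\cdot\phi_y\rangle_{\mu_t}|\le4T\int_{-\infty}^tds\,e^{-2\int_s^t\epsilon}\,\mathcal K_{2(t-s)}(x,y)\le Ce^{Ct-c|x-y|}.
$$

Here we used $\mathcal K_s(x,y)\le2\exp[-b|x-y|_\infty+2s(\cosh b-1)]$, with $4(\cosh b-1)=\epsilon_0$. The correlator is also bounded by a constant. For $t\ge1$ its absolute sum over $y$ is thus at most $Ct^3$, and $\mathcal M(t)^2\le Ct^3/l^3$. We can therefore choose $l$ of order $t$ with $\mathcal M(t)\le m/8$.

Let $\chi$ be the maximum in (12). We may suppose it smaller than a suitable constant, since otherwise there is nothing to prove. At time $t^2$ we have $l^2\Delta\le C\chi$, so (19) gives $P_l\le\frac12$. By (18), $\mathcal M(t^2)\ge m/4$. Integrating (22),

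$$
\frac{m^2}{64}\le\Big(\int_t^{t^2}\!\sqrt{-\dot\Delta}\,ds\Big)^2\le\int_t^{t^2}\frac{ds}s\int_t^{t^2}s(-\dot\Delta)\,ds\le\chi\,(1+\ln t)\ln t ,
$$

where the last step is an integration by parts. This proves (12).

These results have limits. Scaling arguments suggest $\Delta\sim t^{-1}\ln t$ [28]. If so, the power of time in (12) is the correct one, but (11) is far from optimal. Eq. (12) concerns the total stored free energy, including that of phase gradients. In the nonlinear theory we have no matching lower bound on the number of quench-produced vortices, so the value $\chi_2=4\pi$ is established only in the Gaussian approximation. The constants in (9)–(12) are not explicit and need not be uniform as $\epsilon_f$ approaches the transition. Finally, (1) omits second sound, and we make no quantitative prediction for the Lancaster signal.

In summary, thermal fluctuations do make the vortex count depend on resolution near the core size, as Rivers argued. In the full TDLG theory, however, their contribution falls exponentially with the coarse-graining length, even when the quench ends inside the Ginzburg regime. What remains is bounded by the stored free energy, independently of scale. A sufficiently slow quench leaves an arbitrarily wide range of scales on which winding numbers are unambiguous. Within this model, the absence of a signal in ⁴He cannot be attributed to vortices being undefined.

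---

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] W. H. Zurek, Nature **317**, 505 (1985); Phys. Rep. **276**, 177 (1996).

[3] C. Bäuerle *et al.*, Nature **382**, 332 (1996); V. M. H. Ruutu *et al.*, *ibid.* **382**, 334 (1996).

[4] M. E. Dodd *et al.*, Phys. Rev. Lett. **81**, 3703 (1998).

[5] R. J. Rivers, Phys. Rev. Lett. **84**, 1248 (2000), cond-mat/9909249.

[6] G. Karra and R. J. Rivers, Phys. Rev. Lett. **81**, 3707 (1998).

[7] W. F. Vinen, Proc. R. Soc. London A **242**, 493 (1957).

[8] L. M. A. Bettencourt, N. D. Antunes and W. H. Zurek, hep-ph/0001205.

[9] M. Kobayashi and L. F. Cugliandolo, arXiv:1606.03262; arXiv:1609.02431.

[10] G. Biroli, L. F. Cugliandolo and A. Sicilia, arXiv:1001.0693.

[11] A. Chandran, A. Erez, S. S. Gubser and S. L. Sondhi, Phys. Rev. B **86**, 064304 (2012).

[12] S. J. Morris *et al.*, arXiv:2604.28191.

[13] M. Hairer, K. Lê and T. Rosati, arXiv:2201.08426.

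[14] M. Kowalczyk and X. Lamy, arXiv:2211.15773.

[15] B. I. Halperin, in *Physics of Defects* (North-Holland, 1981); F. Liu and G. F. Mazenko, Phys. Rev. B **46**, 5963 (1992).

[16] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[17] A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[18] J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **89**, 303 (1983).

[19] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[20] C. J. Preston, Commun. Math. Phys. **36**, 233 (1974).

[21] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, math-ph/0610025.

[22] M. Biskup and R. Kotecký, math-ph/0505011.

[23] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[24] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[25] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Ch. 5.

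[26] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[27] D. Nualart, *The Malliavin Calculus and Related Topics* (Springer, 2006).

[28] A. J. Bray, Adv. Phys. **43**, 357 (1994).
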